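# Néel order and spin gap in the triangular Heisenberg model at large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds for the spin-$S$ triangular Heisenberg antiferromagnet that are uniform in the number $N$ of sites and assume no magnetic order. The main one is an infrared bound with an $S$-independent remainder, obtained without reflection positivity or a sign rule. It implies $120^\circ$ order up to distances proportional to $S$, and a spin gap of at most $C(1/N+1/S^2)$. We also prove that spin wave theory gives the energy per site up to a bounded error, and the moment $S-0.2613+o(1)$ at distances $1\ll r\ll\sqrt S$. These are large-$S$ theorems. They do not establish order at infinite distance for fixed $S$, and they do not improve the numerical values for $S=1/2$.

---

Since Anderson's proposal of a resonating valence bond ground state (GS) [1], the triangular antiferromagnet

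$$H=J\sum_{\langle x,y\rangle}\mathbf S_x\cdot\mathbf S_y\qquad(J=1)\tag{1}$$

has been the test case for the competition between frustration and order. For $S=1/2$, variational [2] and exact diagonalization [3] studies favored the $120^\circ$ state. Capriotti, Trumper and Sorella [4] extrapolated Monte Carlo data on up to 144 sites to a vanishing spin gap, an energy per site $-0.5458(1)$ and a moment $0.205(10)$. The density matrix renormalization group gave a moment $0.205(15)$ [5], while recent neural network states on up to $42\times42$ sites give $-0.55168(2)$ and $0.148(1)$ [6]. All these results extrapolate approximate states. The spin wave (SW) expansion [7] assumes the order and has no error bound.

Proofs of Néel order on bipartite lattices use infrared bounds derived from reflection positivity [8], and now cover the $S=1/2$ square lattice [9]. A recent extension beyond reflection positive Hamiltonians needs a positive path representation [10]. Neither structure is known for (1). Rigorous SW asymptotics are known for ferromagnets [11]. For (1) at large $S$, the rigorous results we know are cluster bounds and the classical limit [12,13], which leave an error of order $S$ in the energy per site. This guarantees order only up to distances of order $\sqrt S$ and does not determine the quantum reduction of the moment.

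We work on an $L\times L$ torus, with $L$ a multiple of three and $N=L^2$. Let $e_1=(1,0)$, $e_2=(1/2,\sqrt3/2)$, $K=(4\pi/3,0)$ and

$$\phi_k=1+e^{ik\cdot e_1}+e^{ik\cdot e_2},\qquad \lambda_k=|\phi_k|^2=3(1+2\gamma_k),\qquad \mu_k=\tfrac12(\lambda_{k+K}+\lambda_{k-K})=3(1-\gamma_k).$$

Here $\lambda_k$ is comparable to $d_k^2$, where $d_k$ is the distance from $k$ to $\pm K$, and $\mu_k$ is comparable to $|k|^2$. Put $X_k=\sqrt{\lambda_k/\mu_k}$ and $Y_k=1/X_k$, except that $X_k=Y_k=0$ at $k=0,\pm K$. The Brillouin zone averages of $X_k$, $Y_k$ and $\lambda_k^{-1/2}$ (omitting $\pm K$) are bounded uniformly in $N$. The SW quantities [7] are

$$e_{\rm SW}=-\tfrac32S(S+1)+\frac S{2N}\sum_k\sqrt{\lambda_k\mu_k},\qquad \sigma_k=\tfrac12Y_k+\tfrac14(X_{k+K}+X_{k-K}).$$

As $N\to\infty$, $e_{\rm SW}\to-\frac32S^2-0.3276\ldots S$ and $N^{-1}\sum_k\sigma_k\to1+2\delta$, with $\delta=0.2613\ldots$.

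For a normalized state $\psi$ let $G(r)=N^{-1}\sum_x\langle\mathbf S_x\cdot\mathbf S_{x+r}\rangle$ and $\mathcal S(k)=\sum_re^{ik\cdot r}G(r)$. Let $E_0$ be the GS energy and $E(M)$ the lowest energy with $S^z_{\rm tot}=M$. Below, $c$, $C$ and the constants in $O(\cdot)$ are absolute.

**Theorem.** *There are constants $C$ and $S_0$ such that the following hold whenever $S\ge S_0$ and $L^3\ge S$.*

*(i) $|E_0/N-e_{\rm SW}|\le C$.*

*(ii) For every state, writing $\langle H\rangle=E_0+\varepsilon N$, and every weight $w_k=w_{-k}\ge0$,*

$$\frac1N\sum_kw_k\lambda_k\mathcal S(k)\le\frac{CS}N\sum_kw_k\sqrt{\lambda_k}+C(1+\varepsilon)\max_kw_k .\tag{2}$$

*(iii) For every allowed $0\le M\le L$,*

$$E(M)-E_0\le C\,M(M+1)\Big(\frac1N+\frac1{S^2}\Big).\tag{3}$$

*(iv) In every GS, for $r$ joining two sites of the same sublattice,*

$$G(r)=S(S+1)-\frac SN\sum_k(1-\cos k\cdot r)\,\sigma_k+O\big(\sqrt{S|r|}+|r|^2\big).\tag{4}$$

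All four statements allow $N\to\infty$ at fixed $S$. Without its last term, (2) would be the usual infrared bound $\mathcal S(k)\le CS/d_k$.

We begin with a variational state. Let $\nu_x=(\cos K\cdot x,\sin K\cdot x,0)$ be the classical configuration, and let $S^{(1)},S^{(2)},S^{(3)}$ be the spin components along $\mathbf z\times\nu_x$, $\mathbf z$, $\nu_x$. On each site take an oscillator $(q,p)$ with number operator $\mathcal N$. Identify the levels $\mathcal N\le2S$ with the spin states, and apply the quantum channel that keeps this subspace and resets higher levels to the vacuum. Every oscillator state then gives a mixed spin state, in which the spins are represented by

$$S^{(3)}=S-\mathcal N\,\mathbf 1_{\mathcal N\le2S},\qquad S^{(1)}+iS^{(2)}=(S-\mathcal N/2)_+^{1/2}\,(q+ip).$$

This representation is exact for products on distinct sites, and so for $H$.

Choose the centered pure Gaussian state with $\langle|q_k|^2\rangle=\xi_k/2$ and $\langle|p_k|^2\rangle=1/(2\xi_k)$. Here $\xi_k=X_k$, except that $\xi_0=L$ and $\xi_{\pm K}=1/L$. The single-site covariances are bounded, and hence so is each moment of $\mathcal N$. On a bond,

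$$\mathbf S_x\cdot\mathbf S_y=S_x^{(2)}S_y^{(2)}-\tfrac12\big(S_x^{(1)}S_y^{(1)}+S_x^{(3)}S_y^{(3)}\big)\pm\tfrac{\sqrt3}2\big(S_x^{(1)}S_y^{(3)}-S_x^{(3)}S_y^{(1)}\big).$$

The last term is odd under $(q,p)\to(-q,-p)$ and has zero mean. In the others we use $|(S-\mathcal N/2)_+^{1/2}-\sqrt S|\le\mathcal N/(2\sqrt S)$ and $S\mathcal N\mathbf 1_{\mathcal N>2S}\le\mathcal N^2/2$. This gives

$$E_0\le-\tfrac32NS(S+1)+\frac S2\sum_k\big\langle\mu_k|q_k|^2+\lambda_k|p_k|^2\big\rangle+CN\le Ne_{\rm SW}+CN,\tag{5}$$

because the three zero modes cost $O(S/L)=O(N)$.

To go beyond a variational estimate we must treat the true GS, which has no preferred direction to expand around. We therefore use rotation invariant variables, defined through coherent states [13]. For a function $f$ of unit vectors $n_x$, let

$$\hat f=\int f(n)\,|n\rangle\langle n|\prod_x\frac{(2S+1)\,dn_x}{4\pi}.$$

This map preserves positivity and satisfies $\|\hat f\|\le\sup|f|$ and $\hat f^\dagger\hat f\le\widehat{|f|^2}$. It is multiplicative for functions of disjoint sets of sites. Moreover

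$$\hat n_x=\frac{\mathbf S_x}{S+1},\qquad[S_x^a,\hat f]=i\,\widehat{\{n_x^a,f\}},\qquad\text{where}\quad\{f,g\}=\sum_xn_x\cdot(\nabla_xf\times\nabla_xg).\tag{6}$$

We also use the Berezin–Toeplitz product expansion [14]. For fixed smooth functions on a fixed finite product of spheres it states that, in operator norm,

$$\hat f\hat g=\widehat{fg}+\frac1{2S}\Big(i\,\widehat{\{f,g\}}-\widehat{\nabla f\cdot\nabla g}\Big)+O(S^{-2}).\tag{7}$$

We apply (7) only to finitely many functions of at most seven spins and to their translates, so its constants do not depend on $N$.

For each of the $2N$ elementary triangles $\Delta$, let $n_1,n_2,n_3$ be its vectors on the three sublattices and let $\tau_\Delta=n_1+n_2+n_3$. Then

$$(S+1)^2\sum_\Delta\hat\tau_\Delta^2=4H+6NS(S+1).\tag{8}$$

As in the derivation of the continuum theory [15], we attach a frame to each triangle. If $|\tau|<1$, then $n_1$ and $n_2$ are not collinear. Gram–Schmidt orthogonalization gives a smooth $R(n)\in SO(3)$ with $R(On)=OR(n)$ for rotations $O$, normalized by $R(\nu)=1$. Fix a smooth cutoff $0\le\chi(|\tau|^2)\le1$, equal to 1 for $|\tau|\le1/4$ and to 0 for $|\tau|\ge1/2$. Define

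$$\rho=\chi R,\qquad t=\rho^{T}\tau,\qquad z=|\tau|^2-|t|^2=(1-\chi^2)|\tau|^2 .$$

These functions are smooth everywhere, $t$ is rotation invariant, and

$$|\tau-\rho t|^2\le z.\tag{9}$$

We label the $6N$ components of the $t_\Delta$ by $\alpha=(\Delta,b)$.

These variables control all short range correlations. Let $\Lambda$ be one triangle, or the six triangles around a site. For every smooth rotation invariant function $f$ of the spins in $\Lambda$, there are coefficients $c_\alpha$ such that

$$\Big|f-f(\nu)-\sum_{\alpha\text{ in }\Lambda}c_\alpha t_\alpha\Big|\le C_f\sum_{\Delta\subset\Lambda}|\tau_\Delta|^2 .\tag{10}$$

To prove this, note that on one triangle $\tau$ vanishes exactly on the orbit $\{O\nu\}$. There $d\tau$ has rank three, since the spins are not collinear, so its kernel consists of the infinitesimal rotations. Triangles with a common edge share two noncollinear spins, which forces their finite or infinitesimal rotations to agree. Thus the common zero set on $\Lambda$ is one orbit, and the common kernel is its tangent space. By compactness, the squared distance to the orbit is at most $C\sum|\tau_\Delta|^2$.

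At $\nu$ we have $dt=d\tau$, and $df$ vanishes on the common kernel. Hence $df=\sum c_\alpha dt_\alpha$ there. By invariance, the function on the left of (10) vanishes to second order on the whole orbit, and Taylor's theorem gives (10).

We next compute the real antisymmetric matrix $\Omega_{\alpha\beta}=\{t_\alpha,t_\beta\}(\nu)$. Write tangent vectors at $\nu$ as $q_x\,\mathbf z\times\nu_x+p_x\mathbf z$, and let $D=dt=d\tau$. Then $\Omega=D\mathcal JD^T$, with $\mathcal J$ the standard symplectic matrix.

Let $w$ also denote the Fourier multiplier $w_k$, acting separately on up and down triangles. The matrix $D^TwD$ is diagonal in momentum. Its entries are $(w\lambda)_{k+K}+(w\lambda)_{k-K}$ on $q_k$ and $2w_k\lambda_k$ on $p_k$. In particular $D^TD={\rm diag}(2\mu,2\lambda)$, and

$$|\Omega|=D\,{\rm diag}(X,Y)\,D^T .$$

Indeed both sides are positive semidefinite with square $D\,{\rm diag}(2\lambda,2\mu)D^T$. The three exceptional momenta cause no discrepancy because $D$ annihilates $q_0$ and $p_{\pm K}$. It follows that

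$${\rm Tr}\,w|\Omega|=4\sum_kw_k\lambda_k\sigma_k,\qquad{\rm Tr}|\Omega|=4\sum_k\sqrt{\lambda_k\mu_k}.\tag{11}$$

For a state with $\langle H\rangle=E_0+\varepsilon N$, Eqs. (5), (7) and (8) now give

$$\sum_\Delta\langle\hat\tau_\Delta^2\rangle\le\frac{{\rm Tr}|\Omega|}{2S}+\frac{CN(1+\varepsilon)}{S^2},\qquad\sum_\Delta\big\langle\widehat{|\tau_\Delta|^2}\big\rangle\le\frac{CN(1+\varepsilon)}S .\tag{12}$$

The zero point energy can now be extracted by a sum of squares; see Ref. [16] for this general approach to perturbation theory. Put $U={\rm sgn}(i\Omega)$, with ${\rm sgn}\,0=0$. This matrix is Hermitian, purely imaginary and antisymmetric, and $\|U\|\le1$. We need no information about its spatial decay, which is why the Goldstone modes cause no difficulty. Define

$$\eta^2=\sum_{\alpha\beta}(1+U)_{\alpha\beta}\langle\hat t_\alpha\hat t_\beta\rangle\ge0,\qquad Z=\sum_\Delta\langle\hat z_\Delta\rangle\ge0.$$

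For any Hermitian operators $F_\alpha$, write $\|F\|^2=\sum_\alpha\|F_\alpha\psi\|^2$. Then

$$\Big|{\rm Re}\sum_\alpha\langle F_\alpha\hat t_\alpha\rangle+\frac12\sum_{\alpha\beta}U_{\alpha\beta}\langle[F_\alpha,\hat t_\beta]\rangle\Big|\le\sqrt2\,\|F\|\,\eta .\tag{13}$$

The expression between bars equals ${\rm Re}\sum(1+U)_{\alpha\beta}\langle F_\alpha\hat t_\beta\rangle$, so (13) is the Cauchy–Schwarz inequality for the form $0\le1+U\le2$.

By antisymmetry, $\eta^2=\sum\langle\hat t_\alpha^2\rangle+\frac12\sum U_{\alpha\beta}\langle[\hat t_\alpha,\hat t_\beta]\rangle$. The commutators vanish unless the two triangles touch. Equation (7) gives

$$\hat t_\Delta^2=\hat\tau_\Delta^2-\hat z_\Delta+\frac1S\hat h_\Delta+O(S^{-2}),\qquad[\hat t_\alpha,\hat t_\beta]=\frac iS\widehat{\{t_\alpha,t_\beta\}}+O(S^{-2}),$$

where $h=\frac12(|\nabla\tau|^2-|\nabla t|^2)$ is invariant and vanishes at $\nu$. Apply (10) to $h$ and to the brackets, and bound the remainders by (12). Since $\sum U_{\alpha\beta}\,i\Omega_{\alpha\beta}=-{\rm Tr}|\Omega|$ and $|U_{\alpha\beta}|\le1$, we obtain

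$$\eta^2+Z=\sum_\Delta\langle\hat\tau_\Delta^2\rangle-\frac{{\rm Tr}|\Omega|}{2S}+\frac1S\sum_\alpha c'_\alpha\langle\hat t_\alpha\rangle+O\Big(\frac{N(1+\varepsilon)}{S^2}\Big),$$

with bounded real coefficients $c'_\alpha$. By (13) with the constants $F_\alpha=c'_\alpha$, the linear term is at most $C\sqrt N\eta/S\le\eta^2/2+C'N/S^2$. Therefore

$$0\le\tfrac12\eta^2+Z\le\sum_\Delta\langle\hat\tau_\Delta^2\rangle-\frac{{\rm Tr}|\Omega|}{2S}+\frac{CN(1+\varepsilon)}{S^2}.$$

For $\varepsilon=0$, this inequality together with (8) and (11) gives $E_0\ge Ne_{\rm SW}-CN$, which completes the proof of (i). Combined with (12), it also gives

$$\eta^2+Z\le CN(1+\varepsilon)/S^2 .\tag{14}$$

Having controlled the energy, we convert (14), which concerns local frames, into a bound on the structure factor. Given a weight $w$, define

$$W_\Delta=(w\hat\tau)_\Delta=\sum_yg_\Delta(y)\,\hat n_y,\qquad\Gamma=\frac1N\sum_kw_k\sqrt{\lambda_k}.$$

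For each triangle orientation, $g$ is a real convolution kernel with Fourier transform $w_k\phi_{\pm k}$. In particular $|g|\le\Gamma$. By Parseval's identity,

$$I\equiv\sum_\Delta\langle W_\Delta\cdot\hat\tau_\Delta\rangle=\frac{2\sum_kw_k\lambda_k\mathcal S(k)}{(S+1)^2},\qquad\|W\|^2=\frac{2\sum_kw_k^2\lambda_k\mathcal S(k)}{(S+1)^2}.\tag{15}$$

We shall use (13) with

$$F_{(\Delta,b)}=\tfrac12\sum_a\big(\hat\rho_\Delta^{ab}W_\Delta^a+W_\Delta^a\hat\rho_\Delta^{ab}\big)=\sum_a\hat\rho_\Delta^{ab}W_\Delta^a+O(\Gamma/S).$$

The second form follows from (6), and shows that $\|F\|\le C(\|W\|+\sqrt N\,\Gamma/S)$. By (7) and (9),

$$\sum_\Delta\|(\hat\tau_\Delta-\hat\rho_\Delta\hat t_\Delta)\psi\|^2\le2Z+CN/S^2 .$$

Hence, by (14), $I={\rm Re}\sum\langle F_\alpha\hat t_\alpha\rangle+O(\mathcal E)$, where

$$\mathcal E=\frac{\sqrt N}S\Big(\sqrt{1+\varepsilon}\,\|W\|+\Gamma\,\|\hat t\|\Big),\qquad\|\hat t\|^2=\sum_\alpha\|\hat t_\alpha\psi\|^2 .$$

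The right side of (13) is also $O(\mathcal E)$, by (14) and $\eta\le\sqrt2\|\hat t\|$.

The commutator $[F_\alpha,\hat t_\beta]$ has two parts. The part containing $[\hat\rho,\hat t]$ involves only touching triangles, so it contributes $O(\sqrt N\|W\|/S)$ to (13). The part containing $[W,\hat t]$ is given exactly by (6). With $\alpha=(\Delta,b)$, $\beta=(\Delta',b')$ and $v^a_{y\beta}=\{n_y^a,t_\beta\}$, we find

$$I=\Theta+O(\mathcal E),\qquad\Theta=\frac{-i}{2(S+1)}\sum_{\alpha\beta}U_{\alpha\beta}\sum_{y\in\Delta'}g_\Delta(y)\sum_a{\rm Re}\,\langle\hat\rho_\Delta^{ab}\,\hat v^a_{y\beta}\rangle .\tag{16}$$

To bound $\Theta$, fix $a$, the orientation of $\Delta$ and the position of $y$ in $\Delta'$, and insert the Fourier series of $g$. Each plane wave factorizes into a phase depending on $\alpha$ and a phase depending on $\beta$. The sum over $\alpha,\beta$ is then a matrix element of $U$ between two families of $O(N)$ bounded vectors, so it is $O(N)$. Thus $|\Theta|\le CN\Gamma/S$.

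Since $\|\hat t\|\le C\sqrt N$ and $\|W\|^2\le I\max w$, Eq. (16) implies

$$I\le\frac{CN\Gamma}S+\frac CS\sqrt{N(1+\varepsilon)\,I\max w}.$$

Solving for $I$ and using (15) proves (ii).

We turn to the spin gap, following the double commutator method of Ref. [17]. Let $\psi$ be a lowest eigenstate with $S^z_{\rm tot}=M$, where $0\le M\le L$, and suppose that it has $\varepsilon\le1$. Put $\ell=\min(L,cS)$ and $\mathcal K=\{k:d_k\le1/\ell\}$, so that $|\mathcal K|\le CN/\ell^2$. Apply (2) with $w=1/\lambda$ outside $\mathcal K$ and $w=0$ inside. For $c$ small and $S_0$ large,

$$\frac1N\sum_{k\notin\mathcal K}\mathcal S(k)\le C(S+\ell^2)\le0.1\,S^2 .$$

A $120^\circ$ triple has $\sum_j(n_j^z)^2\le3/2$, so every triple has $\sum_j(n_j^z)^2\le1.6+C|\tau|^2$. By (7) and (12), $N^{-1}\sum_x\langle(S_x^z)^2\rangle\le0.6\,S^2$. The sum rule $N^{-1}\sum_k\mathcal S(k)=S(S+1)$ then leaves a weight of at least $0.3\,S^2$ in the transverse components on $\mathcal K$.

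Let $A_k=N^{-1/2}\sum_xe^{ik\cdot x}S_x^+$, for which $\|A_k^\dagger\psi\|^2=\|A_k\psi\|^2+2M/N$. The preceding estimate shows that the average $\bar a$ of $\|A_k\psi\|^2$ over $\mathcal K$ is at least $c'S^2\ell^2$. On the other hand,

$$\langle A_k^\dagger(H-E(M))A_k\rangle+\langle A_k(H-E(M))A_k^\dagger\rangle=\langle[A_k^\dagger,[H,A_k]]\rangle\le CS^2,$$

because the double commutator is an average of local terms bilinear in the spins. The level spacings $s_M=E(M+1)-E(M)$ therefore satisfy

$$s_M\le\Big(1+\frac{2M}{N\bar a}\Big)s_{M-1}+\frac C{\ell^2}.$$

At the smallest value, $M=0$ or $1/2$, rotation invariance gives $E(M)=E_0$ and $s_{M-1}\le0$. The product of the prefactors over $M\le L$ is bounded. Induction gives $s_M\le C(M+1)/\ell^2$ and $E(M)-E_0\le CM(M+1)/\ell^2$. For $S_0$ large this is less than $N$, so the hypothesis $\varepsilon\le1$ holds at each step. This proves (iii).

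In particular, the gap to $M=3$, which was the diagnostic used in Ref. [4], obeys the $1/N$ bound expected of an ordered magnet for $N\le S^2$. In the thermodynamic limit it is at most $C/S^2$, to be compared with a SW bandwidth of order $S$.

We finally consider the order parameter. Let $r\neq0$ join two sites of one sublattice, with $|r|$ its length on the torus. Take $w_k=(1-\cos k\cdot r)/\lambda_k$ and $w_{\pm K}=0$. Since $K\cdot r$ is a multiple of $2\pi$, we have $w_k\le C\min(|r|^2,d_k^{-2})$ and $\Gamma\le C$. Equation (2) gives, for every state,

$$G(r)\ge S(S+1)-C\big[S+(1+\varepsilon)|r|^2\big].\tag{17}$$

So in a GS each sublattice is aligned up to distances $cS$, while (12) fixes the angles between sublattices at $120^\circ$. Conversely, any state with $G(r)\le S^2/2$, a resonating valence bond state for instance, lies at least $cS^2/|r|^2-1$ per site above the GS.

To obtain (4), set $\varepsilon=0$ and evaluate (16) with the same weight. Splitting the sum at $d_k=1/|r|$ gives $N^{-1}\sum w_k^2\sqrt{\lambda_k}\le C|r|$. Equation (2) with the weight $w^2$ then yields $\|W\|^2\le CN(S|r|+|r|^4)/S^2$. Also $\|\hat t\|^2\le CN/S$ by (12). Hence

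$$\mathcal E\le CNS^{-2}\big(\sqrt{S|r|}+|r|^2\big).\tag{18}$$

In $\Theta$ we may replace $\sum_a{\rm Re}\langle\hat\rho^{ab}\hat v^a\rangle$ by $\langle\hat f\rangle$, where $f=\sum_a\rho_\Delta^{ab}v^a_{y\beta}$. This is exact for disjoint triangles, and the touching ones contribute a total error $O(N/S^2)$. At the classical configuration, $\sum_yg_\Delta(y)f(\nu)=(w\Omega)_{\alpha\beta}$. Replacing $f$ by $f(\nu)$ therefore turns $\Theta$ into

$$\Theta_0=\frac{{\rm Tr}\,w|\Omega|}{2(S+1)}=\frac2{S+1}\sum_k(1-\cos k\cdot r)\,\sigma_k .\tag{19}$$

To estimate the cost of this replacement, note that $f$ is Lipschitz and rotation invariant, and that the spins of $\Delta$ lie within $C|\tau_\Delta|$ of some $O\nu$. Hence

$$|f-f(\nu)|^2\le C\Big(|\tau_\Delta|^2+\sum_{j=1}^3|n_j(\Delta)-n_j(\Delta')|^2\Big).$$

Quantize the right side and average it over translations of a pair of triangles at separation $x$. By (12) and (17), its expectation is at most $C(1/S+|x|^2/S^2)$. The Cauchy–Schwarz inequality and $\sum|U_{\alpha\beta}|^2\le6N$ give

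$$|\Theta-\Theta_0|\le\frac{CN}S\Big[\sum_xg(x)^2\Big(\frac1S+\frac{|x|^2}{S^2}\Big)\Big]^{1/2}+\frac{CN}{S^2}.\tag{20}$$

The Fourier transform of $g$ is $(1-\cos k\cdot r)/\phi_{\mp k}$. It is bounded by $C|r|$, so $\sum g^2\le C|r|\Gamma\le C|r|$. Its numerator is $O(|r|^2d_k^2)$ with gradient $O(|r|^2d_k)$, and its denominator has modulus at least $cd_k$. It is therefore Lipschitz with constant $C|r|^2$. Parseval's identity for its differences between neighboring momenta gives $\sum|x|^2g(x)^2\le C|r|^4$.

Thus (20) obeys the same bound as (18). Since $I=2N[S(S+1)-G(r)]/(S+1)^2$, Eqs. (16) and (19) prove (iv), and the theorem is complete. ∎

Several statements about the ordered moment follow. In the infinite system $\sigma_k$ is integrable, so (4) and the Riemann–Lebesgue lemma give

$$\sqrt{G(r)}=S-\delta+o(1)\qquad\text{for }1\ll|r|\ll\sqrt S .$$

The squared sublattice magnetization per site, $m_N^2$, which up to normalization is the order parameter of Refs. [3,4], is the average of $G(r)$ over one sublattice. By (17),

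$$m_N^2\ge S^2-C(S+N).$$

By (4), $m_N=S-\delta+o(1)$ when $S\to\infty$ with $S^{1/3}\le L\ll\sqrt S$.

Two further bounds hold strictly in the thermodynamic limit. Since $\mathcal S(k)\ge0$, the quantity $m_N^2$ is at most the average of $G(r-r')$ over $r,r'$ in any fixed finite subset of a sublattice. Taking this subset large gives $\limsup_{N\to\infty}m_N\le S-\delta+o(1)$ as $S\to\infty$. In the other direction, add a field $-h\sum_x\nu_x\cdot\mathbf S_x$ with $h>0$. The trial state of (5) has moment at least $S-\delta$ as $N\to\infty$. Comparing its energy with (i) shows that the GS moment along the field is at least $S-\delta-C/h$. A field $1\ll h\ll S$, negligible compared with the exchange field, thus already produces the SW moment.

In conclusion, order, small spin gap and reduced moment, the three features inferred numerically in Ref. [4], all follow at large spin from a sum of squares built on elementary triangles, with errors controlled at every system size. The constants $C$ and $S_0$ have not been evaluated, so no statement is made about $S=1/2$. The remaining obstacle to true long range order at large $S$ is the last term of (2): if it could be removed in the GS, the choice $w=1/\lambda$ would give $m_N^2\ge S^2-CS$ for arbitrarily large $N$.

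---

[1] P. W. Anderson, Mater. Res. Bull. **8**, 153 (1973).

[2] D. A. Huse and V. Elser, Phys. Rev. Lett. **60**, 2531 (1988).

[3] B. Bernu, C. Lhuillier and L. Pierre, Phys. Rev. Lett. **69**, 2590 (1992); B. Bernu, P. Lecheminant, C. Lhuillier and L. Pierre, Phys. Rev. B **50**, 10048 (1994).

[4] L. Capriotti, A. E. Trumper and S. Sorella, Phys. Rev. Lett. **82**, 3899 (1999).

[5] S. R. White and A. L. Chernyshev, Phys. Rev. Lett. **99**, 127004 (2007).

[6] L. L. Viteritti, R. Rende, S. Sachdev and G. Carleo, arXiv:2602.02665.

[7] Th. Jolicoeur and J. C. Le Guillou, Phys. Rev. B **40**, 2727 (1989); A. V. Chubukov, S. Sachdev and T. Senthil, J. Phys.: Condens. Matter **6**, 8891 (1994).

[8] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); E. J. Neves and J. F. Perez, Phys. Lett. A **114**, 331 (1986); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

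[9] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[10] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[11] M. Correggi and A. Giuliani, J. Stat. Phys. **149**, 234 (2012); M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

[12] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[13] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[14] M. Bordemann, E. Meinrenken and M. Schlichenmaier, Commun. Math. Phys. **165**, 281 (1994); M. Schlichenmaier, arXiv:math/9910137; X. Ma and G. Marinescu, J. Reine Angew. Math. **662**, 1 (2012).

[15] T. Dombre and N. Read, Phys. Rev. B **39**, 6797 (1989).

[16] M. B. Hastings, arXiv:2205.12325.

[17] P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).
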